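\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Conjugacy of one-sided subshifts]{Tail classes and the complexity of conjugacy of one-sided subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugacy of two-sided subshifts is a universal countable Borel equivalence relation, and Clemens asked what happens for one-sided subshifts. We prove that, over any finite alphabet, one-sided conjugacy is not even weakly universal on a large class of subshifts, which we call tame. We also prove that it does not reduce to any modular action, already for tame subshifts on two symbols. Universality on the class of all one-sided subshifts is not decided.
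\end{abstract}

\maketitle

\section{Introduction}

The difficulty of a classification problem in dynamics can be measured by its position under Borel reducibility. For two-sided subshifts the position is known: Clemens \cite{Cl} proved that conjugacy is a \emph{universal} countable Borel equivalence relation, and he raised the same question for one-sided subshifts. Much less is known in that case. Li \cite{Li} showed that conjugacy of one-sided subshifts on two symbols is neither treeable nor amenable, and notes that its exact complexity remains unknown.

One-sided conjugacies are more rigid than two-sided ones, because they preserve the finite sets of preimages of a point. This is a classical tool in the study of automorphism groups \cite{BFK}. One might therefore expect one-sided conjugacy to be \emph{modular} in the sense of Hjorth \cite{Hj}, which would rule out universality.

We prove two results. The first is an upper bound. We call a word \emph{loose} if its cylinder is missed by the tail classes of certain canonically distributed points, and a subshift \emph{tame} if its loose words grow subexponentially. Theorem \ref{thm:upper} states that conjugacy of tame subshifts is not weakly universal. The class contains every subshift that has zero entropy, or dense eventually periodic points, or only dense tail classes, or only fully supported measures of maximal entropy. The second result is a lower bound. Theorem \ref{thm:lower} states that conjugacy of tame binary subshifts does not weakly reduce to any modular action. Thus the expectation above is false, and the first result cannot be obtained from Hjorth's theorem.

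These results fall short of a complete answer to Clemens's question, since subshifts with exponentially many loose words are not covered.

The proof of the upper bound uses the abundance of infinite clusters in dense invariant percolations on trees \cite{Ha}, and the Krylov--Bogolyubov argument for random dynamical systems \cite{Ar}. The lower bound uses the spectral obstruction to modularity found by Kechris \cite{Ke2} and by Epstein and Tsankov \cite{ET}, applied to an analogue in characteristic two of the action of $SL_2(\mathbb{Z})$ on the torus. We include proofs of the versions we need.

Section 2 fixes notation, and Section 3 introduces tame subshifts. In Section 4 we attach a stationary random walk to an arbitrary weak reduction. Sections 5 and 6 prove the upper and the lower bound, respectively.

\section{Preliminaries}

\subsection{One-sided subshifts}

Fix a finite alphabet $A$ with at least two letters, and let $\sigma$ be the shift on $A^{\N}$. A \emph{subshift} is a nonempty closed set $X\subseteq A^{\N}$ with $\sigma X\subseteq X$. Our results also hold if one requires $\sigma X=X$. We write $L_n(X)$ for the set of prefixes of length $n$ of points of $X$, and $C_X(w)$ for the set of points of $X$ with prefix $w$. The subshifts form a standard Borel space $\Sub$, whose Borel sets are generated by the maps $L_n$. The compact metrizable space of probability measures on $A^{\N}$ is denoted by $\Prob$.

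A \emph{code of window $k$} is a map $\varphi\colon A^{\N}\to A^{\N}$ such that $\varphi(x)_j$ is a fixed function of $x_j,\dots,x_{j+k}$. For a word $v$ of length at least $n+k$, let $\varphi_n(v)$ be the common prefix of length $n$ of the images of the points that begin with $v$. A \emph{conjugacy} is a homeomorphism between subshifts that commutes with $\sigma$. Every conjugacy is the restriction of a code, so conjugacy is a countable Borel equivalence relation on $\Sub$. We denote it by $\cong$.

\begin{definition}
For $y\in X$ and $m\in\N$, let
\[T_m(X,y)=\{x\in X \mid \sigma^a x=\sigma^b y \text{ for some } a,b\leq m\}.\]
The \emph{tail class} of $y$ is $\bigcup_m T_m(X,y)$. We write $D_X(w)$ for the set of $y\in X$ whose tail class meets $C_X(w)$.
\end{definition}

Observe that
\begin{equation}\label{eq:tail}
|T_m(X,y)|\leq (m+1)^2|A|^m,\qquad \varphi\bigl(T_m(X,y)\bigr)=T_m\bigl(X',\varphi(y)\bigr)
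\end{equation}
for every conjugacy $\varphi\colon X\to X'$. The condition $y\in D_X(w)$ is Borel in the pair $(X,y)$.

\subsection{Borel equivalence relations}

Let $E$ and $E'$ be countable Borel equivalence relations. A \emph{weak reduction} of $E$ to $E'$ is a countable-to-one Borel map that sends $E$-related points to $E'$-related points. The relation $E'$ is \emph{weakly universal} if every $E$ weakly reduces to it \cite{Th}. Universal relations are weakly universal.

\begin{remark}\label{rmk:iota}
If $f$ is countable-to-one and Borel, the Lusin--Novikov theorem \cite[18.10]{Ke1} provides a Borel function $\iota$ with values in $\N$ such that $(f,\iota)$ is injective. In particular, $f$ and $\iota$ together generate the Borel sets of their domain.
\end{remark}

\section{Anchors and tame subshifts}

\begin{definition}
An \emph{anchor} is a Borel set $\K\subseteq\Sub\times\Prob$ whose sections $\K(X)$ satisfy the following conditions:
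\begin{enumerate}[(i)]
\item $\K(X)$ is a nonempty compact set of measures concentrated on $X$;
\item $\varphi_*\K(X)=\K(X')$ for every conjugacy $\varphi\colon X\to X'$.
\end{enumerate}
A word $w\in L_n(X)$ is \emph{anchored} if $\nu(D_X(w))>0$ for all $\nu\in\K(X)$, and \emph{loose} otherwise. Let $\ell_n(X)$ be the number of loose words in $L_n(X)$. The subshift $X$ is \emph{tame}, relative to $\K$, if
\[\lim_{n\to\infty}\frac1n\log\bigl(1+\ell_n(X)\bigr)=0.\]
\end{definition}

By \cite[28.8]{Ke1}, $X\mapsto\K(X)$ is a Borel map into the space of compact subsets of $\Prob$, and so it has a Borel selector. The subshifts in which a given word is loose form an analytic set, so the functions $\ell_n$ are universally measurable.

\begin{example}\label{ex:standard}
Let $\mathcal{M}(X)$ be the set of measures of maximal entropy on $X$. It is nonempty and compact, because entropy is upper semicontinuous \cite[Theorem 8.2]{Wa}. Its graph is Borel, since topological entropy is a Borel function of $X$. If $X$ has periodic points, let $\pi_X$ be the probability measure proportional to
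\[\sum_{p\geq1}\ \sum_{x\in X,\ \sigma^px=x}(2|A|)^{-p}\delta_x\]
and put $\K(X)=\{\frac12(\nu+\pi_X)\mid\nu\in\mathcal{M}(X)\}$. Otherwise put $\K(X)=\mathcal{M}(X)$. We call this the \emph{standard anchor}.

Every subshift of zero entropy is tame, since $\ell_n(X)\leq|L_n(X)|$. For the standard anchor there are no loose words at all in each of the following cases:
\begin{enumerate}[(a)]
\item the eventually periodic points are dense, as in sofic shifts, coded systems and $\beta$-shifts;
\item every tail class is dense, as in minimal and in topologically exact subshifts;
\item every measure of maximal entropy has full support.
\end{enumerate}
Indeed, $D_X(w)$ contains a periodic point in case (a), equals $X$ in case (b), and always contains the open set $C_X(w)$.
\end{example}

From now until the end of Section 5, an arbitrary anchor is fixed. The next lemma shows how a short list of words of $X$ can determine words of its conjugates.

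\begin{lemma}\label{lem:transport}
Let $\varphi$ be a code of window $k$ that restricts to a conjugacy $X\to X'$, and let $r\geq n+k$.
\begin{enumerate}[(i)]
\item Every loose word of $L_n(X')$ equals $\varphi_n(v)$ for a loose word $v\in L_r(X)$. Consequently, tameness is invariant under conjugacy.
\item Given $y^1,\dots,y^m\in X$, let $V$ be the set of words in $L_r(X)$ that are loose or are prefixes of points of $\bigcup_i T_m(X,y^i)$. If every anchored word of $L_n(X')$ is a prefix of a point of $\bigcup_i T_m(X',\varphi(y^i))$, then $L_n(X')=\varphi_n(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in L_n(X')$ be loose. Choose $x\in X$ with $\varphi(x)\in C_{X'}(w)$, and let $v$ be the prefix of $x$ of length $r$. Then $\varphi_n(v)=w$, so $\varphi(C_X(v))\subseteq C_{X'}(w)$. By \eqref{eq:tail} we get $\varphi(D_X(v))\subseteq D_{X'}(w)$. Some measure in $\K(X')$ vanishes on $D_{X'}(w)$, and it has the form $\varphi_*\nu$ with $\nu\in\K(X)$. Hence $\nu(D_X(v))=0$, and $v$ is loose. In particular $\ell_n(X')\leq\ell_{n+k}(X)$, which proves (i).

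In (ii), the inclusion $\varphi_n(V)\subseteq L_n(X')$ is clear. The loose words of $L_n(X')$ belong to $\varphi_n(V)$ by (i), and the anchored ones do by \eqref{eq:tail}.
\end{proof}

\section{The random walk associated with a weak reduction}

Let $F$ be the free group of rank three, and let $S$ consist of its three generators and their inverses. Give $\Omega=(\{0,1\}^{\N})^F$ the measure $\mu$ under which all bits are independent and fair. The action $(g\omega)(h)=\omega(g^{-1}h)$ preserves $\mu$ and is ergodic. We denote its orbit equivalence relation by $E_F$.

Fix a weak reduction $f\colon\Omega\to\Sub$ of $E_F$ to $\cong$, and choose $\iota$ as in Remark \ref{rmk:iota}. Enumerate the codes, and let $\varphi_{\omega,s}$ be the first one that restricts to a conjugacy $f(\omega)\to f(s\omega)$. This choice is Borel.

We regard $(\omega,s)\in\Omega\times S$ as an edge from $\omega$ to $s\omega$, with reverse $(s\omega,s^{-1})$. The product $\bar\mu$ of $\mu$ and counting measure has total mass $6$ and is invariant under reversal.

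\begin{lemma}\label{lem:core}
There are an integer $M$ and a Borel set $G\subseteq\Omega\times S$, closed under reversal and with $\bar\mu(G)>0$, such that:
\begin{enumerate}[(i)]
\item if $(\omega,s)\in G$, then $\iota(\omega)<M$ and $\varphi_{\omega,s}$ is among the first $M$ codes;
\item the number $d(\omega)$ of edges of $G$ leaving $\omega$ is either $0$ or at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0$ be the set of edges that satisfy the conditions in (i) together with their reverses. For $M$ large, $\bar\mu(G_0)>4$. Obtain $G_{j+1}$ from $G_j$ by deleting all edges that leave a vertex of degree at most $2$, along with their reverses, and put $G=\bigcap_jG_j$.

Each vertex causes deletions at one stage at most, and at that stage at most two edges leave it. Counting reverses, the deleted edges have measure at most $4$, so $\bar\mu(G)>0$. The degree of each vertex is eventually constant, and its final value cannot be $1$ or $2$.
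\end{proof}

Let $\eta$ be the normalized restriction of $\bar\mu$ to $G$. Consider the Markov chain on $G$ that moves from $(\omega,s)$ to an edge $(s\omega,s')\in G$, chosen uniformly among those with $s'\neq s^{-1}$. There are always at least two choices. An edge $(\omega',s')\in G$ has $d(\omega')-1$ possible predecessors, and is chosen from each of them with probability $1/(d(\omega')-1)$. As $F$ preserves $\mu$, it follows that $\eta$ is stationary.

We extend the chain to $G\times(A^{\N})^{\N}$ by carrying along a sequence of points:
\begin{equation}\label{eq:chain}
\bigl((\omega,s),(y^i)_i\bigr)\longmapsto\bigl((s\omega,s'),(\varphi_{\omega,s}(y^i))_i\bigr).
\end{equation}

\begin{proposition}\label{prop:stationary}
The chain \eqref{eq:chain} has a stationary probability measure $\rho$ with first marginal $\eta$ such that, almost surely, all $y^i$ lie in $f(\omega)$ and every anchored word of $f(\omega)$ is a prefix of a point in the tail class of some $y^i$.
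\end{proposition}

\begin{proof}
We first treat the chain on $G\times\Prob$ in which the second coordinate $\nu$ moves to $(\varphi_{\omega,s})_*\nu$. Start it with an edge of law $\eta$ and a Borel choice of $\nu\in\K(f(\omega))$. Let $\theta_j$ be the average of its laws at the first $j$ times. Each $\theta_j$ has first marginal $\eta$, and is concentrated on $\{\nu\in\K(f(\omega))\}$ by the definition of an anchor.

The probability measures on $G\times\Prob$ with first marginal $\eta$ form a weak* compact subset of the dual of the separable space $L^1(\eta;C(\Prob))$. Let $\theta$ be the limit of a subsequence of $(\theta_j)$. The transition operator preserves the bounded functions that are measurable in the edge and continuous in $\nu$, so $\theta$ is stationary. The distance from $\nu$ to $\K(f(\omega))$ is such a function, and its integral vanishes for every $\theta_j$. Thus $\nu\in\K(f(\omega))$ holds $\theta$-almost surely.

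Now draw $((\omega,s),\nu)$ from $\theta$, draw the $y^i$ independently from $\nu$, and let $\rho$ be the law of $((\omega,s),(y^i)_i)$. A code $\varphi$ sends independent samples of $\nu$ to independent samples of $\varphi_*\nu$, so $\rho$ is stationary. If $w$ is anchored, then $\nu(D_{f(\omega)}(w))>0$, and almost surely some $y^i$ lies in this set.
\end{proof}

\section{Non-universality for tame subshifts}

Along the walk, the subshifts $f(g\omega)$ reveal as many independent bits of $\omega$ per step as we wish. If $f(\omega)$ is tame, however, these bits can be recovered from a bounded amount of information per step. We compare the two counts.

\begin{theorem}\label{thm:upper}
Let $A$ be a finite alphabet and $\K$ an anchor. If $f$ is a weak reduction of $E_F$ to $\cong$, then for $\mu$-almost every $\omega$ the subshift $f(\omega)$ is not tame. In particular, the restriction of $\cong$ to any Borel set of tame subshifts is not weakly universal, and hence not universal.
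\end{theorem}

\begin{proof}
Suppose otherwise. By Lemma \ref{lem:transport}(i) and ergodicity, $f(\omega)$ is tame almost surely. We keep the notation of Section 4, and let $k$ be a common window for the first $M$ codes. Under $\rho$, the law of $\omega$ is at most $c\mu$, where $c=6/\bar\mu(G)$.

\emph{Step 1: good states.} Choose $N$ with
\begin{equation}\label{eq:N}
2^{N/2}\geq 4(12M^2)^2,
\end{equation}
and let $b(\omega)$ be the string of the first $N$ bits of $\omega(1_F)$. For distinct $g\in F$, the strings $b(g\omega)$ are independent and uniformly distributed under $\mu$.

By Remark \ref{rmk:iota}, the $\sigma$-algebras generated by $L_n\circ f$ and $\iota$ increase with $n$ and together generate the Borel sets of $\Omega$. Hence there are $n$ and a function $B$ with values in $\{0,1\}^N$ such that
\begin{equation}\label{eq:decode}
b(\omega)=B\bigl(L_n(f(\omega)),\iota(\omega)\bigr)
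\end{equation}
with $\rho$-probability at least $7/8$. By Proposition \ref{prop:stationary}, there is then an $m$ such that, with $\rho$-probability at least $7/8$, every anchored word of $L_n(f(\omega))$ is a prefix of a point of $\bigcup_{i=1}^mT_m(f(\omega),y^i)$. Call a state \emph{good} if it has this property and satisfies \eqref{eq:decode}. The good states have measure at least $3/4$.

\emph{Step 2: many walks from one state.} Let $R$ be a large multiple of $8$, and put $Q=2^{R/4}$ and $r=n+2kR$. Draw a state $((\omega,s_1),(y^i)_i)$ from $\rho$, and run $Q$ conditionally independent copies of the chain from it. At time $t$, the $j$th copy is at an edge $(g^j_t\omega,s^j_{t+1})$, where $g^j_t=s^j_t\cdots s^j_1$ is a reduced word and $s^j_1=s_1$. Let $I$ be the set of the $RQ$ pairs $(j,t)$ with $1\leq j\leq Q$ and $R<t\leq2R$. Consider the following events:
\begin{enumerate}[(a)]
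\item the elements $g^j_t$, for $(j,t)\in I$, are distinct;
\item for at least half of the pairs $(j,t)\in I$, the state of the $j$th copy at time $t$ is good;
\item $\ell_r(f(\omega))\leq2^{R/8}$.
\end{enumerate}
Event (a) can fail only if two copies use the same first $R+1$ letters, which has probability at most $Q^22^{-R}=2^{-R/2}$. By stationarity the expected proportion of bad states is at most $1/4$, so (b) has probability at least $1/2$. By tameness, the probability of (c) tends to $1$ as $R\to\infty$. For large $R$, all three events therefore hold with probability at least $1/4$.

\emph{Step 3: records.} When the three events hold, we write down a \emph{record} in two parts. The first part lists, for all $j\leq Q$ and $1\leq t\leq2R$, the letter $s^j_t$, the code applied at that step, the value $\iota(g^j_t\omega)$, and whether the state reached is good. By Lemma \ref{lem:core}, there are at most $(12M^2)^{2RQ}$ possibilities.

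The second part is the set $V\subseteq L_r(f(\omega))$ that Lemma \ref{lem:transport}(ii) associates with $y^1,\dots,y^m$. By (c) and \eqref{eq:tail},
\[|V|\leq2^{R/8}+m(m+1)^2|A|^m.\]
The numbers $k$, $n$ and $m$ do not depend on $R$. The logarithm of the number of possible sets $V$ is thus $O(R2^{R/8})$, so there are at most $2^Q$ such sets when $R$ is large.

Suppose that $(j,t)\in I$ is marked as good. Let $\psi$ be the composite of the first $t$ codes of the $j$th copy. It has window $kt\leq2kR$ and restricts to a conjugacy $f(\omega)\to f(g^j_t\omega)$. Lemma \ref{lem:transport}(ii) gives $L_n(f(g^j_t\omega))=\psi_n(V)$, and then \eqref{eq:decode} gives
\[b(g^j_t\omega)=B\bigl(\psi_n(V),\iota(g^j_t\omega)\bigr).\]
Both $g^j_t$ and the right-hand side are determined by the record. Each record therefore prescribes $b(g\omega)$ for at least $RQ/2$ specified, distinct elements $g$. The set of $\omega$ that meet these prescriptions has $\mu$-measure at most $2^{-NRQ/2}$.

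Summing over all records and using \eqref{eq:N}, we obtain
\[\frac14\leq c\,2^Q\,(12M^2)^{2RQ}\,2^{-NRQ/2}\leq c\,2^Q\,4^{-RQ}.\]
This is false for large $R$.
\end{proof}

\section{Non-modularity}

A Borel action of a countable group is \emph{modular} if it permutes the pieces of each member of a sequence of countable Borel partitions that separates points \cite{Hj}. We use a slightly wider notion.

\begin{definition}
A countable Borel equivalence relation $E$ on $W$ is \emph{piecewise modular} if there are partial Borel maps $\psi_i$ $(i\in\N)$ on $W$ whose graphs cover $E$, and a refining sequence $(\mathcal{Q}_m)$ of countable Borel partitions that separates points, with the following property: whenever two points of the domain of $\psi_i$ lie in one piece of $\mathcal{Q}_m$, so do their images.
\end{definition}

\begin{example}\label{ex:modular}
Orbit equivalence relations of modular actions are piecewise modular. So is $\cong$ on the Borel set of subshifts with dense eventually periodic points. To see this, let the $\psi_i$ be induced by the codes, each defined on the subshifts on which the code is injective. Then partition the subshifts according to the finite set $\{x\in X\mid\sigma^{m+m!}x=\sigma^mx\}$.
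\end{example}

Let $P=\Ft[t]$, where $\Ft$ is the field with two elements. The matrices $\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ with $p\in tP$ form an infinite group, and so do their transposes. For $p\neq0$, such a matrix sends a column whose second entry has the larger degree to one whose first entry has the larger degree, and its transpose does the opposite. By the ping-pong lemma, the two groups generate their free product. Choose a free subgroup $\Gamma$ of rank two in this product.

Every $g\in\Gamma$ has determinant $1$ and can be written as $g=\sum_ig_it^i$, with $g_0$ the identity matrix. Let $\Gamma$ act on the compact group $Z=(\Ft^2)^{\N}$ by
\begin{equation}\label{eq:linear}
(gz)_j=z_j+\sum_{i\geq1}g_iz_{j+i}.
\end{equation}
The action preserves Haar measure $\lambda$. We denote its orbit equivalence relation by $E_\Gamma$.

\begin{lemma}\label{lem:gap}
The diagonal representation of $\Gamma$ on the orthogonal complement of the constants in $L^2(Z\times Z)$ has no almost invariant unit vectors.
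\end{lemma}

\begin{proof}
The characters of $Z$ are indexed by row vectors $v\in P^2$, and $g$ acts on them by $v\mapsto vg$. If $vg=v\neq0$, then both eigenvalues of $g$ equal $1$. Hence $(g-1)^2=0$, that is, $g^2=1$, and so $g=1$. Thus $\Gamma$ freely permutes the nontrivial characters of $Z\times Z$. The representation is therefore a multiple of the regular representation of a nonamenable group.
\end{proof}

The next proof follows the method of \cite{Ke2,ET}.

\begin{proposition}\label{prop:anti}
The relation $E_\Gamma$ does not weakly reduce to any piecewise modular relation.
\end{proposition}

\begin{proof}
Let $f$ be such a reduction, and choose $\iota$ as in Remark \ref{rmk:iota}. Let $U_m(z)$ be the set of $z'\in Z$ such that $\iota(z')=\iota(z)$ and $f(z')$ lies in the same piece of $\mathcal{Q}_m$ as $f(z)$. These sets form refining countable partitions that separate points, and hence generate the Borel sets.

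For $g\in\Gamma$, put $\kappa_g(z)=(i,\iota(gz))$, where $i$ is least with $\psi_i(f(z))=f(gz)$. If $z'\in U_m(z)$ and $\kappa_g(z')=\kappa_g(z)$, then $gz'\in U_m(gz)$. Since $\kappa_g$ takes countably many values, martingale convergence shows that
\[\alpha_{g,m}(z):=\frac{\lambda\bigl(U_m(z)\cap g^{-1}U_m(gz)\bigr)}{\lambda(U_m(z))}\longrightarrow1\quad\text{almost everywhere.}\]

Define $\xi_m(z,z')=\lambda(U_m(z))^{-1/2}$ if $z'\in U_m(z)$, and $\xi_m(z,z')=0$ otherwise. This is a unit vector in $L^2(Z\times Z)$, and
\[\iint\xi_m(z,z')\,\xi_m(gz,gz')\,d\lambda\,d\lambda=\int\sqrt{\alpha_{g,m}(z)\,\alpha_{g^{-1},m}(gz)}\,d\lambda(z)\longrightarrow1.\]
As $\lambda$ has no atoms, $\langle\xi_m,1\rangle=\int\lambda(U_m(z))^{1/2}\,d\lambda(z)\to0$. This contradicts Lemma \ref{lem:gap}.
\end{proof}

\begin{proposition}\label{prop:coding}
There is an injective Borel map $z\mapsto X_z$ from $Z$ to the subshifts over $\{0,1\}$ such that $X_z\cong X_{gz}$ for all $g\in\Gamma$. Moreover, $\sigma X_z=X_z$, and $X_z$ is tame for the standard anchor.
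\end{proposition}

\begin{proof}
Let $c(z)$ be the binary sequence obtained from $z$ by replacing each letter $(\alpha,\beta)$ with the word $\alpha0\beta0110$. Put
\[Y=\{\sigma^ic(z)\mid z\in Z,\ 0\leq i<7\}.\]
This is a subshift with dense periodic points, and $\sigma Y=Y$. The word $111$ does not occur in $Y$. The positions of the word $11$ in $\sigma^ic(z)$ determine $i$, so $Y$ is a disjoint union of seven clopen sets.

For $g\in\Gamma$, define $\hat g(\sigma^ic(z))=\sigma^ic(gz)$. By \eqref{eq:linear}, changing one bit of $z_0$ changes only the same bit of $gz$. Hence the bits erased by $\sigma^i$ do not affect the result, and $\hat g$ is well defined and continuous. It commutes with $\sigma$ because $g$ commutes with the shift on $Z$, and its inverse is induced by $g^{-1}$.

Now put
\[X_z=Y\cup\{1^j0c(z)\mid j\geq3\}\cup\{1^\infty\}.\]
This set is closed, and $\sigma X_z=X_z$ because $110c(z)\in Y$. It depends on $z$ in a Borel way. It also determines $z$, since $1110c(z)$ is its only point with prefix $1110$.

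Extend $\hat g$ by fixing $1^\infty$ and sending $1^j0c(z)$ to $1^j0c(gz)$. As $Y$ is clopen in $X_z$, the extension is a homeomorphism $X_z\to X_{gz}$. It commutes with $\sigma$ because $\hat g(110c(z))=110c(gz)$.

Finally, the words of $Y$ and the words $1^n$ are prefixes of periodic points, so they are anchored. At most $n$ other words of length $n$ occur in $X_z$, whence $\ell_n(X_z)\leq n$.
\end{proof}

Weak reductions can be composed, and binary subshifts are subshifts over any larger alphabet. The last two propositions and Example \ref{ex:modular} therefore give the following result.

\begin{theorem}\label{thm:lower}
Over any finite alphabet with at least two letters, conjugacy of one-sided subshifts does not weakly reduce to any piecewise modular relation. This already holds on a Borel set of subshifts that are tame for the standard anchor. In particular, the relation is not Borel reducible to the orbit equivalence relation of a modular action, and it is strictly more complex than its restriction to the subshifts with dense eventually periodic points.
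\end{theorem}

\begin{remark}
We do not know whether $\cong$ is universal on all of $\Sub$. By Theorem \ref{thm:upper}, a reduction of $E_F$ to $\cong$ would have to produce, for every anchor and almost every $\omega$, a subshift whose loose words have positive exponential growth rate.
\end{remark}

\end{document}
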